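\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\rmin}{\rho_{\min}}
\newcommand{\rmax}{\rho_{\max}}
\newcommand{\thh}{\widehat{\theta}}
\newcommand{\avg}{\frac1n\sum_{i=1}^n}

\title{Sparsistency of Exponential Family Graphical Models\\
via a Single Gradient Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Markov networks whose node-conditional distributions belong to a common
exponential family can be learned by fitting one $\ell_1$-penalized regression
per node. Yang, Ravikumar, Allen and Liu showed that this procedure recovers the
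graph exactly with high probability. We give a short, elementary proof of their
theorem. One Taylor estimate for the gradient, valid on a whole ball, yields
existence, uniqueness, the error bound and the exclusion of false edges, and one
Chernoff bound controls the noise. The proof saves a logarithmic factor in the
sample size. It also covers the Gaussian, Poisson and exponential models, which
violate the original moment condition. The printed theorem needs care on three
points: the intercept, the largest admissible penalty, and one constant in the
failure probability. Two-node examples show that the readings we adopt on these
points cannot be dropped.
\end{abstract}

\section{Introduction}

Undirected graphical models describe the conditional independences among many
variables, and in most applications the graph has to be learned from data. A
convenient approach is to regress each variable on the others with an $\ell_1$
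penalty and to read the edges from the nonzero coefficients. This was analyzed
for Gaussian models by \citet{MB06} and for Ising models by \citet{RWL10}.
Building on the conditional specifications of \citet{Besag74}, \citet{YRAL15}
treated all pairwise models whose node-conditional distributions come from a
univariate exponential family. Their main theorem says that the regressions are
\emph{sparsistent}: with high probability each has a unique solution, supported
exactly on the true neighborhood.

Their proof uses the primal-dual witness method of \citet{W09}. It rests on two
tail bounds and four lemmas, which concern uniqueness, the score, the error of an
estimator restricted to the true support, and a Taylor remainder. The last two
come in that order, because the remainder is evaluated at the restricted
estimator. Bounding the error first requires a separate expansion of the
objective and a perturbation bound for the least eigenvalue of the Hessian. How
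much of this is needed?

The contribution of this paper is a proof in which the separate error analysis
disappears. We bound the remainder first, on a whole ball, and absorb the noise
into it:
\begin{equation}\label{eq:idea}
\nabla\ell(\theta^*+u)=Qu+\xi(u),\qquad \|\xi(u)\|_\infty\le\alpha\lambda/2 .
\end{equation}
Here $\ell$ is the loss, $Q$ its Hessian at the truth, $\lambda$ the penalty
level and $\alpha$ the incoherence margin. We then minimize a smooth function
over the ball. The inner product of \eqref{eq:idea} with $u$ shows that the
minimizer is interior. The remaining coordinates of \eqref{eq:idea} show that it
solves the full problem. No Hessian other than $Q$ is estimated, and no
subdifferential calculus or fixed point theorem is used. Concentration of the
empirical second moments is not needed either.

There is much related work, and the ingredients of the proof are known.
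Certifying a candidate that has the right signs goes back at least to
\citet{Fuchs05}, \citet{ZY06} and \citet{W09}, and ours is still an argument of
that kind. The most streamlined general treatments we know are those of
\citet{LST15} and \citet{LSRC15}, who both analyze a restricted penalized
estimator and then its dual variable. The former assume strong convexity
throughout a set around the truth. The latter give the closest statement to our
Lemma~\ref{lem:det}, with uniqueness of the restricted estimator as a hypothesis.
Closest in method are \citet{FL11}, who also control the remainder uniformly on a
neighborhood. They solve the restricted score equation in a cube by Miranda's
existence theorem, under an $\ell_\infty$ bound on the inverse Fisher matrix.
\citet{Bach10} handles logistic regression through self-concordance. Locating a
root by the sign of a radial derivative is classical \citep{OR70,Portnoy84}; see
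also \citet{LW15} for penalized estimators. Our Chernoff calculation is the usual
one, as in \citet{YRAL15} and \citet{HZ12}. What we add is the arrangement that
lets \eqref{eq:idea} do all of the deterministic work.

Finally, the theorem of \citet{YRAL15} is false if every part of it is taken
literally. We prove it with the three qualifications listed in
Section~\ref{sec:statement}, and show in Section~\ref{sec:examples} that each is
necessary. The extension to mixed models by \citet{CWS15} makes corresponding
provisions: it treats the intercept as active, caps the penalty, and takes $p>n$.

\section{Pairwise Exponential Family Graphical Models}

Let $V=\{1,\dots,p\}$ with $p\ge2$, and let $\nu$ be a measure on $\R$, into which
we absorb the base measure of the univariate family. We observe independent copies
$X^{(1)},\dots,X^{(n)}$ of a vector $X$ with density
\begin{equation}\label{eq:model}
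\exp\Big\{\sum_{r\in V}\theta^*_rx_r+\sum_{(r,t)\in E^*}\theta^*_{rt}x_rx_t
-A(\theta^*)\Big\}
\end{equation}
with respect to $\nu^{\otimes p}$. Let $\Theta=\{\theta:A(\theta)<\infty\}$. We
write $N^*(r)$ for the neighborhood of $r$ and $d\ge1$ for a bound on the degrees,
and we put $s=d+1$ and $p'=\max\{n,p\}$.

The univariate log-partition function $D(a)=\log\int e^{ay}\,d\nu(y)$ is convex,
and smooth in the interior of its domain. There $D''$ is a variance, so it is
positive unless $\nu$ is a point mass.

Fix a node $r$. Put $Y_i=X^{(i)}_r$, and let $z_i\in\R^p$ be $X^{(i)}$ with its
$r$-th coordinate replaced by $1$. When $r$ is fixed, $\theta^*\in\R^p$ denotes
the vector with the intercept $\theta^*_r$ in position $r$ and $\theta^*_{rt}$ in
position $t\ne r$. Its entries vanish outside
\[
T=N^*(r)\cup\{r\}.
\]
Given $z_1,\dots,z_n$, the $Y_i$ are independent with densities
$e^{b_iy-D(b_i)}$, where $b_i=\ip{\theta^*,z_i}$.

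\section{Statistical Guarantees for Neighborhood Selection}

At node $r$ the estimator $\thh$ minimizes
\begin{equation}\label{eq:obj}
F(\theta)=\ell(\theta)+\lambda\sum_{t\ne r}|\theta_t|,\qquad
\ell(\theta)=\avg\big\{D(\ip{\theta,z_i})-Y_i\ip{\theta,z_i}\big\},
\end{equation}
and $\widehat N(r)=\{t\ne r:\thh_t\ne0\}$. As in the proof of \citet{YRAL15}, we
minimize over $\R^p$, with $F=+\infty$ outside its domain. The conclusions then
carry over to any constraint set containing $\thh$. This includes the sign
constraints used for the Poisson and exponential models, since $\thh$ will have
the signs of the true edge weights.

\subsection{Conditions}

Let $Q=\nabla^2\ell(\theta^*)=\avg D''(b_i)z_iz_i^\top$, and write
$\Lambda_{\min},\Lambda_{\max}$ for extreme eigenvalues. The conditions of
\citet{YRAL15} are the following, with $\rmin>0$ and $\alpha\in(0,1]$.

\begin{description}
\item[(C1)] (Dependency) $\Lambda_{\min}(Q_{TT})\ge\rmin$ and
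$\Lambda_{\max}\big(\avg X^{(i)}_{V\setminus r}(X^{(i)}_{V\setminus r})^\top\big)
\le\rmax$.
\item[(C2)] (Incoherence) $\|Q_{tT}Q_{TT}^{-1}\|_1\le1-\alpha$ for all $t\notin T$.
\item[(C3)] (Moments) For all $r$, $\E X_r\le\kappa_m$ and $\E X_r^2\le\kappa_v$.
The cumulant generating functions of $X_r$ and of $X_r^2$ are finite on $[-1,1]$,
with second derivatives at most $\kappa_h$ there.
\item[(C4)] (Smoothness) Whenever $b=\theta_r+\sum_{t\ne r}\theta_{rt}x_t$ for
some $\theta\in\Theta$, node $r$ and configuration $x$, we have
$|D'''(b)|\le\kappa_3$, and $D''\le\kappa_1$ on $[b,\,b+4\kappa_2\log p']$. The
numbers $\kappa_1,\kappa_2,\kappa_3$ may depend on $n$ and $p$.
\end{description}

Conditions (C1) and (C2) concern the sample. We therefore exhibit one event of
high probability on which recovery succeeds at every node where they hold. With
$\rho=1+\rmax$, (C1) and the triangle and Cauchy--Schwarz inequalities give
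\begin{equation}\label{eq:gram}
\avg\ip{z_i,u}^2\le\big(|u_r|+\sqrt{\rmax}\,\|u_{V\setminus r}\|_2\big)^2
\le\rho\|u\|_2^2\qquad(u\in\R^p).
\end{equation}

The proof needs smoothness only near the true parameter, in the following form.

\begin{description}
\item[(C5)] (Local smoothness, with radius $h\in(0,\infty]$) For every node and
every possible value $b$ of $\ip{\theta^*,z_i}$, each real $a$ with $|a-b|\le h$
is interior to the domain of $D$ and satisfies $D''(a)\le\kappa_1$ and
$|D'''(a)|\le\kappa_3$.
\end{description}

\subsection{Statement of the Sparsistency Result}\label{sec:statement}

Conditions (C3) and (C4) enter only through the next proposition.

\begin{proposition}\label{prop:tail}
Under (C3) and (C4), $\E e^{X_r^2}\le c_1:=e^{\kappa_v+\kappa_h/2}$ for all $r$,
and (C5) holds with $h=\infty$.
\end{proposition}

Throughout, a quotient with $\kappa_3=0$ in the denominator is $+\infty$, and
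\[
\lambda_-=14\sqrt\rho\;\frac{2-\alpha}{\alpha}\sqrt{\frac{\kappa_1\log p}{n}},
\qquad
\lambda_+=\frac{\alpha\rmin^2}{32\rho\,\kappa_3\,d\sqrt{\log p'}},
\qquad
c_3=\frac{\alpha^2\lambda^2}{64\rho\kappa_1}.
\]

\begin{theorem}\label{thm:main}
Let the model \eqref{eq:model} satisfy (C3) and (C4). Suppose that
$\lambda_-\le\lambda\le\lambda_+$ and
$\min_{(r,t)\in E^*}|\theta^*_{rt}|\ge10\sqrt d\,\lambda/\rmin$. Then, with
probability at least $1-c_1p'^{-2}-\exp(-c_3n)$, the following hold at every node
$r$ that satisfies (C1) and (C2).
\begin{description}
\item[(a)] (Uniqueness) The function \eqref{eq:obj} has exactly one minimizer $\thh$.
\item[(b)] (Exact recovery) $\widehat N(r)=N^*(r)$, and $\thh_t$ has the sign of
$\theta^*_{rt}$ for all $t\in N^*(r)$.
\end{description}
Moreover, for each $K\ge1$ there is a constant $L=L(K,\alpha,\rmin,\rmax)$ such
that all $\lambda\in[\lambda_-,K\lambda_-]$ satisfy $\lambda\le\lambda_+$ once
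\begin{equation}\label{eq:n}
n\ge L\,d^2\kappa_1\kappa_3^2\,\log p\,\log p'.
\end{equation}
\end{theorem}

\paragraph{Remarks.} This is the main theorem of \citet[Section~3.2]{YRAL15}, with
$\log p'$ in \eqref{eq:n} where they have $(\log p')^2$, and with one term fewer
in the failure probability. The three qualifications are as follows.

(i) \emph{The intercept belongs to $T$.} The printed forms of (C1) and (C2) use
only the block indexed by $N^*(r)$. That is correct when the intercept is known,
and our proof gives that version on deleting coordinate $r$. It is not sufficient
when the intercept is estimated.

(ii) \emph{The penalty is at most $\lambda_+$.} The printed upper bound is of
order $\kappa_1\kappa_2$, and is void for $\kappa_2=\infty$. However, the original
proof takes $\lambda$ at the lower end of its range, and its remainder lemma
assumes $\lambda\lesssim1/(\kappa_3d\log p')$. Our range is wider than this by a
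factor of order $\sqrt{\log p'}$.

(iii) \emph{The constant $c_3$ depends on $\lambda$,} as it does implicitly in the
original proof. We always have $\exp(-c_3n)\le p^{-3}$. So if $p\ge n^{2/3}$, and
in particular in the high-dimensional regime, the failure probability is at most
$(c_1+1)p'^{-2}$ and this qualification plays no role.

\medskip
We obtain Theorem~\ref{thm:main} as the case $h=\infty$ of a statement that makes
no moment assumption.

\begin{theorem}\label{thm:local}
Let the model \eqref{eq:model} satisfy (C5), and let $B\ge1$. Suppose that
\begin{equation}\label{eq:range}
\lambda_-\le\lambda\le\frac{\rmin}{2sB}
\min\Big\{h,\ \frac{\alpha\rmin}{4\rho\kappa_3}\Big\},
\qquad
\min_{(r,t)\in E^*}|\theta^*_{rt}|\ge R:=\frac{2\sqrt s\,\lambda}{\rmin}.
\end{equation}
Then, with probability at least $1-P(\max_{i,t}|X^{(i)}_t|>B)-\exp(-c_3n)$,
statements (a) and (b) and the bound $\|\thh-\theta^*\|_2<R$ hold at every node
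that satisfies (C1) and (C2).
\end{theorem}

\subsection{Statistical Guarantees for Ising, Gaussian, Poisson and Exponential Models}

The extra generality is useful. If $X_r$ is conditionally Gaussian with unit
variance, Poisson or exponential, then $\E[e^{X_r^2}\mid X_{V\setminus r}]=\infty$,
so (C3) fails. Theorem~\ref{thm:local} applies to all three families.

\begin{corollary}\label{cor:models}
In the following models (C5) holds, and $B$ can be chosen so that the failure
probability in Theorem~\ref{thm:local} is at most $cp'^{-2}+\exp(-c_3n)$. The
value $\lambda=\lambda_-$ meets the upper bound in \eqref{eq:range} under the
stated condition on $n$. The constants $c$ and $L$ depend only on
$\alpha,\rmin,\rmax,a_0$ and $h$.
\begin{description}
\item[Ising,] with values in $\{0,1\}$: $n\ge Ld^2\log p$.
\item[Gaussian,] with unit conditional variances: any $n$.
\item[Poisson,] with $\theta^*_r\le a_0$ and $\theta^*_{rt}\le0$:
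$n\ge Ld^2\log p\,(\log p')^2$.
\item[Exponential,] with density proportional to
$\exp\{-\sum\theta^*_rx_r-\sum\theta^*_{rt}x_rx_t\}$ on $[0,\infty)^p$, where
$\theta^*_{rt}\ge0$ and $\theta^*_r\ge a_0+h$ for some $a_0,h>0$:
$n\ge Ld^2\log p\,(\log p')^2$.
\end{description}
\end{corollary}

\section{Examples}\label{sec:examples}

We now show that none of the three qualifications can be removed. In each example
$p=2$, $d=1$ and the variables lie in $[-1,1]$. Hence (C3) holds, (C4) holds with
$\kappa_1=1$, $\kappa_3=2$ and $\kappa_2=\infty$, and we may take $\rmax=1$. We
let $n\to\infty$, so the sample size condition is eventually met.

Let $\widehat c$ be the empirical covariance of the two variables. With
probability tending to one there is a best fit with zero edge weight, given by
$D'(\theta_r)=\avg Y_i$. At that point the derivative of $\ell$ in the edge weight
is $-\widehat c$. By convexity, \emph{$F$ has a minimizer with zero edge weight if
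and only if $|\widehat c|\le\lambda$}.

\paragraph{The intercept.} Take values in $\{-1,1\}$ and $\theta^*_1=\theta^*_2$,
with $\mu=\tanh\theta^*_1>0$ chosen so that $v=1-\mu^2=1/100$. Let
$\theta^*_{12}=\gamma=n^{-1/4}$. For $t\ne r$ we have $Q_{tt}\to v$ and
$Q_{rt}/Q_{tt}\to\mu$ in probability. So (C1) and (C2), with $N^*(r)$ in place of
$T$, hold with probability tending to one for $\rmin=v/2$ and $\alpha=(1-\mu)/2$.
The choice $\lambda=\gamma v/20$ meets the condition on the edge weight, and lies
in $[\lambda_-,\lambda_+]$ for large $n$. The population covariance vanishes at
$\gamma=0$, where its derivative in $\gamma$ is $v^2$. Thus
$\widehat c=\gamma v^2+O_P(n^{-1/2})=(1/5+o_P(1))\lambda$, and the edge is missed
with probability tending to one.

\paragraph{The upper bound on the penalty.} Let $\nu$ give mass $e^{-40x^2}$ to
$x\in\{-1,0,1\}$, and take $\theta^*_1=\theta^*_2=0$ and $\theta^*_{12}=40$. Given
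$X_2=1$, the values $1,0,-1$ of $X_1$ have weights $1,1,e^{-80}$. Their mean
$D'(40)$ lies in $(0,1/2)$ and their second moment exceeds $1/2$, so
$D''(40)>1/4$. Put $q=P(X_2\ne0)$. By symmetry $\E Q$ is diagonal, and both
diagonal entries are at least $qD''(40)>q/4$. So (C1) holds with probability
tending to one for $\rmin=q/4$, and (C2) is vacuous. The choice $\lambda=q$ gives
$10\lambda/\rmin=\theta^*_{12}$, and exceeds $\lambda_-$ for large $n$. All the
printed hypotheses then hold. But $\widehat c\to qD'(40)<\lambda/2$, so the edge
is again missed with probability tending to one.

\paragraph{The constant $c_3$.} Let $X_1,X_2$ be independent uniform signs, and
let $\lambda=M/\sqrt n$ for any fixed $M>0$. Then $Q\to I$, and
$\sqrt n\,\widehat c$ is asymptotically standard normal. The probability of
recovering the empty graph therefore stays bounded away from one. This rules out
a failure bound $c_1p'^{-2}+e^{-c_2n}+e^{-c_3n}$ with fixed positive constants.

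\section{Discussion}

We have shown that sparsistency of node-wise regression follows from one uniform
linearization of the gradient and one Chernoff bound. The curvature of the loss
away from $\theta^*$ never has to be bounded below, because the radial inequality
involves only $Q$, and uniqueness needs only $D''>0$.

The proof also shows how (C2) can be relaxed. It is used once, in
\eqref{eq:off}. There it suffices to know that $|Q_{tT}Q_{TT}^{-1}\sigma_T|\le1-\alpha$
for the true sign vector $\sigma$, and that $\|Q_{tT}Q_{TT}^{-1}\|_1\le\Gamma$ for
some $\Gamma$. One then replaces $\alpha$ by $\alpha/(1+\Gamma)$ in $\lambda_\pm$,
$c_3$, \eqref{eq:range} and the two lemmas below, and the right side of
\eqref{eq:off} becomes $(1-\alpha/2)\lambda$. Since $\sigma_r=0$, the intercept
then uses up none of the margin $\alpha$, which matters for uncentered data such
as counts. We have not addressed whether the factor $d^2$ in \eqref{eq:n} can be
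reduced under the same conditions.

\appendix

\section{Proof of Proposition~\ref{prop:tail}}

The cumulant generating function of $X_r^2$ has value $0$ and slope
$\E X_r^2\le\kappa_v$ at the origin, and second derivative at most $\kappa_h$ on
$[0,1]$. Its value at $1$ is therefore at most $\kappa_v+\kappa_h/2$. Since
$wX_r\le X_r^2+w^2/4$, it follows that $\E e^{wX_r}<\infty$ for all real $w$. Thus
$\theta^*$ remains in $\Theta$ when its $r$-th intercept is shifted by any $w$.
Every real number is then one of the values $b$ in (C4), which gives (C5) with
$h=\infty$. \qed

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:local}}

Assume the hypotheses of Theorem~\ref{thm:local}. For a node $r$, let
\[
W=-\nabla\ell(\theta^*)=\avg z_i\{Y_i-D'(b_i)\},
\]
and let $G_r$ be the event that (C1) holds at $r$ and $|z_{it}|\le B$ for all
$i,t$. This event depends only on $z_1,\dots,z_n$. We use one probabilistic and
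one deterministic lemma.

\begin{lemma}\label{lem:score}
$P\big(G_r\cap\{\|W\|_\infty>\alpha\lambda/4\}\big)\le2p\exp(-2c_3n)$.
\end{lemma}

\begin{lemma}\label{lem:det}
If $G_r$ occurs, (C2) holds at $r$ and $\|W\|_\infty\le\alpha\lambda/4$, then (a)
and (b) hold at $r$, and $\|\thh-\theta^*\|_2<R$.
\end{lemma}

Since $\lambda\ge\lambda_-$, we have $\exp(c_3n)\ge p^3\ge2p^2$. The $p$ events in
Lemma~\ref{lem:score} therefore have total probability at most $\exp(-c_3n)$.
Outside these events and the event $\{\max_{i,t}|X^{(i)}_t|>B\}$,
Lemma~\ref{lem:det} applies at each node satisfying (C1) and (C2). This proves
Theorem~\ref{thm:local}.

For Theorem~\ref{thm:main}, take $B=2\sqrt{\log p'}$. By
Proposition~\ref{prop:tail} and Markov's inequality we may take $h=\infty$, and
$P(\max_{i,t}|X_t^{(i)}|>B)\le np\,c_1e^{-B^2}\le c_1p'^{-2}$. Since $s\le2d$, the
hypotheses of Theorem~\ref{thm:main} imply \eqref{eq:range}. Finally,
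$K\lambda_-\le\lambda_+$ rearranges to \eqref{eq:n} with
$\sqrt L=448K(2-\alpha)\rho^{3/2}/(\alpha\rmin)^2$. \qed

\subsection{Proof of Lemma~\ref{lem:score}}

Condition on values of $z_1,\dots,z_n$ in $G_r$, and put
$\tau=\alpha\lambda/(4\rho\kappa_1)$. Since $\rmin\le Q_{rr}\le\kappa_1$,
\eqref{eq:range} gives $\tau B\le\lambda B/\rmin\le h$. For $w=\pm\tau z_{it}$,
Taylor's theorem and (C5) then give
\[
\log\E\,e^{w\{Y_i-D'(b_i)\}}=D(b_i+w)-D(b_i)-wD'(b_i)\le\kappa_1w^2/2 .
\]
By \eqref{eq:gram}, $\sum_iz_{it}^2\le n\rho$. Independence and Markov's
inequality yield
\[
P(\pm W_t>\alpha\lambda/4)\le
\exp\big(-n\tau\alpha\lambda/4+n\rho\kappa_1\tau^2/2\big)=\exp(-2c_3n).
\]
Sum over both signs and all $t$. \qed

\subsection{Proof of Lemma~\ref{lem:det}}

\noindent\emph{The gradient estimate.}
Let $U$ be the set of $u\in\R^p$ supported on $T$ with $\|u\|_2\le R$. For
$u\in U$ put $\delta_i=\ip{z_i,u}$. Then $|\delta_i|\le B\sqrt s\,R\le h$ by
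\eqref{eq:range}, and
\[
\xi(u):=\nabla\ell(\theta^*+u)-Qu
=-W+\avg z_i\big\{D'(b_i+\delta_i)-D'(b_i)-D''(b_i)\delta_i\big\}.
\]
By (C5), the expression in braces is at most $\kappa_3\delta_i^2/2$ in absolute
value. So \eqref{eq:gram} and \eqref{eq:range} give
\begin{equation}\label{eq:key}
\|\xi(u)\|_\infty\le\frac{\alpha\lambda}{4}+\frac{B\kappa_3\rho R^2}{2}
\le\frac{\alpha\lambda}{2}\qquad\text{for all }u\in U .
\end{equation}

\noindent\emph{The candidate.}
Let $\sigma_t=\operatorname{sign}(\theta^*_{rt})$ for $t\in N^*(r)$, and
$\sigma_t=0$ otherwise. Let $u$ minimize the smooth function
$\ell(\theta^*+u)+\lambda\ip{\sigma,u}$ over the compact set $U$. Write
$\thh=\theta^*+u$ and $g=\nabla\ell(\thh)=Qu+\xi$. Shrinking $u$ toward $0$ cannot
lower the minimum, so by (C1) and \eqref{eq:key},
\[
0\ge\ip{g+\lambda\sigma,u}=u^\top Qu+\ip{\xi+\lambda\sigma,u}
\ge\rmin\|u\|_2^2-\tfrac32\lambda\sqrt s\,\|u\|_2 .
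\]
Hence $\|u\|_2\le\frac34R$. In particular $\thh_t$ has sign $\sigma_t$ for all
$t\ne r$, which is (b). Also $u$ is interior to $U$ within the vectors supported
on $T$, so $g_T=-\lambda\sigma_T$. Equivalently,
$u_T=-Q_{TT}^{-1}(\lambda\sigma+\xi)_T$. For $t\notin T$, (C2) and \eqref{eq:key}
now give
\begin{equation}\label{eq:off}
|g_t|=\big|\xi_t-Q_{tT}Q_{TT}^{-1}(\lambda\sigma+\xi)_T\big|
\le\frac{\alpha\lambda}2+(1-\alpha)\Big(\lambda+\frac{\alpha\lambda}2\Big)
=\Big(1-\frac{\alpha^2}2\Big)\lambda .
\end{equation}

\noindent\emph{Optimality and uniqueness.}
We have $g_r=0$ and $\ip{g,\thh}=-\lambda\sum_{t\ne r}|\thh_t|$. Thus, for every
$\theta\in\R^p$,
\[
F(\theta)-F(\thh)=\big[\ell(\theta)-\ell(\thh)-\ip{g,\theta-\thh}\big]
+\sum_{t\ne r}\big(\lambda|\theta_t|+g_t\theta_t\big).
\]
The bracket is nonnegative by convexity, and so is each summand because
$|g_t|\le\lambda$. Therefore $\thh$ minimizes $F$. Suppose that $\theta$ is also a
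minimizer, so that all these terms vanish. By \eqref{eq:off}, $\theta$ is
supported on $T$. Since $Q_{rr}>0$, the measure $\nu$ is not a point mass, and
$D''>0$. The bracket can then vanish only if $\ip{z_i,\theta-\thh}=0$ for all $i$.
This gives $(\theta-\thh)^\top Q(\theta-\thh)=0$, and $\theta=\thh$ by (C1). \qed

\section{Proof of Corollary~\ref{cor:models}}

In each case we give $h,\kappa_1,\kappa_3$ and $B$. The condition on $n$ follows
by inserting them in \eqref{eq:range}, and the tail bound by a union bound over
the $np$ entries.

\emph{Ising.} Here $D(a)=\log(1+e^a)$. Take $h=\infty$, $\kappa_1=\kappa_3=1/4$
and $B=1$.

\emph{Gaussian.} Here $D''=1$. Take $h=\infty$, $\kappa_1=1$ and $\kappa_3=0$. The
upper bound in \eqref{eq:range} is void, so $B$ may be as large as we wish.

\emph{Poisson.} Here $D(a)=e^a$ and $b_i\le a_0$. Take $h=1$ and
$\kappa_1=\kappa_3=e^{a_0+1}$. Conditioning on the other variables gives
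$\E e^{X_r}\le\exp\{(e-1)e^{a_0}\}$, so $B=4\log p'$ suffices.

\emph{Exponential.} The vector $-X$ has the form \eqref{eq:model}, with the signs
of the edge weights reversed, $D(a)=-\log a$ and $b_i\ge a_0+h$. Take
$\kappa_1=a_0^{-2}$ and $\kappa_3=2a_0^{-3}$. Conditioning gives
$P(X_r>B)\le e^{-a_0B}$, so $B=\max\{1,4a_0^{-1}\log p'\}$ suffices. Since
$R\le h$, the estimate also satisfies the constraint $\thh_r>a_0$ used by
\citet{YRAL15}. \qed

\begin{thebibliography}{99}

\bibitem[Bach(2010)]{Bach10}
F.~Bach. Self-concordant analysis for logistic regression.
\emph{Electronic Journal of Statistics}, 4:384--414, 2010.

\bibitem[Besag(1974)]{Besag74}
J.~Besag. Spatial interaction and the statistical analysis of lattice systems.
\emph{Journal of the Royal Statistical Society B}, 36:192--236, 1974.

\bibitem[Chen et~al.(2015)]{CWS15}
S.~Chen, D.~Witten, and A.~Shojaie. Selection and estimation for mixed graphical
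models. \emph{Biometrika}, 102:47--64, 2015. arXiv:1311.0085.

\bibitem[Fan and Lv(2011)]{FL11}
J.~Fan and J.~Lv. Nonconcave penalized likelihood with NP-dimensionality.
\emph{IEEE Transactions on Information Theory}, 57:5467--5484, 2011.
arXiv:0910.1119.

\bibitem[Fuchs(2005)]{Fuchs05}
J.-J. Fuchs. Recovery of exact sparse representations in the presence of bounded
noise. \emph{IEEE Transactions on Information Theory}, 51:3601--3608, 2005.

\bibitem[Huang and Zhang(2012)]{HZ12}
J.~Huang and C.-H. Zhang. Estimation and selection via absolute penalized convex
minimization and its multistage adaptive applications.
\emph{Journal of Machine Learning Research}, 13:1839--1864, 2012.

\bibitem[Lee et~al.(2015)]{LST15}
J.~D. Lee, Y.~Sun, and J.~E. Taylor. On model selection consistency of
regularized M-estimators. \emph{Electronic Journal of Statistics}, 9:608--642,
2015. arXiv:1305.7477.

\bibitem[Li et~al.(2015)]{LSRC15}
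Y.-H. Li, J.~Scarlett, P.~Ravikumar, and V.~Cevher. Sparsistency of
$\ell_1$-regularized $M$-estimators. In \emph{AISTATS}, 2015. arXiv:1410.7605.

\bibitem[Loh and Wainwright(2015)]{LW15}
P.-L. Loh and M.~J. Wainwright. Regularized M-estimators with nonconvexity:
Statistical and algorithmic theory for local optima.
\emph{Journal of Machine Learning Research}, 16:559--616, 2015.

\bibitem[Meinshausen and B\"uhlmann(2006)]{MB06}
N.~Meinshausen and P.~B\"uhlmann. High-dimensional graphs and variable selection
with the Lasso. \emph{Annals of Statistics}, 34:1436--1462, 2006.

\bibitem[Ortega and Rheinboldt(1970)]{OR70}
J.~M. Ortega and W.~C. Rheinboldt. \emph{Iterative Solution of Nonlinear
Equations in Several Variables}. Academic Press, 1970.

\bibitem[Portnoy(1984)]{Portnoy84}
S.~Portnoy. Asymptotic behavior of $M$-estimators of $p$ regression parameters
when $p^2/n$ is large. I. Consistency. \emph{Annals of Statistics},
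12:1298--1309, 1984.

\bibitem[Ravikumar et~al.(2010)]{RWL10}
P.~Ravikumar, M.~J. Wainwright, and J.~D. Lafferty. High-dimensional Ising model
selection using $\ell_1$-regularized logistic regression.
\emph{Annals of Statistics}, 38:1287--1319, 2010.

\bibitem[Wainwright(2009)]{W09}
M.~J. Wainwright. Sharp thresholds for high-dimensional and noisy sparsity
recovery using $\ell_1$-constrained quadratic programming (Lasso).
\emph{IEEE Transactions on Information Theory}, 55:2183--2202, 2009.

\bibitem[Yang et~al.(2015)]{YRAL15}
E.~Yang, P.~Ravikumar, G.~I. Allen, and Z.~Liu. Graphical models via univariate
exponential family distributions. \emph{Journal of Machine Learning Research},
16:3813--3847, 2015. arXiv:1301.4183.

\bibitem[Zhao and Yu(2006)]{ZY06}
P.~Zhao and B.~Yu. On model selection consistency of Lasso.
\emph{Journal of Machine Learning Research}, 7:2541--2563, 2006.

\end{thebibliography}

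\end{document}
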